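\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Minimal models via homotopy domination]{Minimal models of finite quasimetric spaces via homotopy domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ivanov proved that, for a real $r\geq 0$, each $r$-homotopy type of finite quasimetric spaces has a unique minimal representative, which sits in every space of that type as an $r$-deformation retract. We give a simpler proof. Among the spaces that dominate $X$ up to $r$-homotopy, we take one with the fewest points and check that it is an $r$-deformation retract of $X$. As this choice depends only on the $r$-homotopy type, existence and uniqueness follow together.
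\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The homotopy theory of digraphs was developed by Grigor'yan, Lin, Muranov and Yau \cite{GLMY}. Asao \cite{Asao1,Asao2} placed it in a family of theories indexed by a scale $r$, in which one step of a homotopy may move each point a distance of at most $r$. The $(r+1)$-st page of the magnitude-path spectral sequence is invariant under these $r$-homotopies. Recent work of Livernet, Roff and Whitehouse \cite{LRW} builds Brown category structures on this foundation.

Ivanov \cite{Ivanov} classified finite quasimetric spaces up to $r$-homotopy equivalence by their $r$-minimal models, and deduced a direct sum decomposition of the magnitude-path spectral sequence. The classification resembles Stong's theorem on cores of finite topological spaces \cite{Stong} and the uniqueness of the core of a finite graph \cite{HN}. The purpose of this note is to simplify its proof. Spectral homology, the other subject of \cite{Ivanov}, is not discussed here.

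\subsection{\texorpdfstring{$r$}{r}-minimal models and domination}

A finite quasimetric space is \emph{$r$-minimal} if its only $r$-deformation retract is the whole space. An \emph{$r$-minimal model} of $X$ is an $r$-minimal space of the same $r$-homotopy type as $X$. We prove the following statement, which is \cite[Th.~2.5]{Ivanov}.

\begin{theorem*}
Fix a real $r\geq 0$, and let $X$ and $X'$ be finite quasimetric spaces.
\begin{enumerate}
\item Up to isometry, $X$ has exactly one $r$-minimal model $M_r(X)$.
\item $X$ is $r$-homotopy equivalent to $X'$ precisely when $M_r(X)$ is isometric to $M_r(X')$.
\item Some $r$-deformation retract of $X$ is an $r$-minimal model of $X$.
\end{enumerate}
\end{theorem*}

The proof in \cite{Ivanov}, the only earlier one we know, treats existence and uniqueness separately. Existence comes from a smallest $r$-deformation retract of $X$. Uniqueness comes from a chain of three propositions \cite[Prop.~2.2--2.4]{Ivanov}. First, a self-map $r$-homotopic to the identity has an idempotent power, whose image is an $r$-deformation retract. Second, on an $r$-minimal space such a map is therefore an automorphism. Third, an $r$-homotopy equivalence between $r$-minimal spaces is therefore an isometry.

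We avoid this chain by minimizing over a larger class, namely all spaces $M$ through which the identity of $X$ factors up to $r$-homotopy. Such a space is said to $r$-dominate $X$. The class is the same for all spaces of one $r$-homotopy type. Hence a single lemma, saying that a smallest such $M$ is an $r$-deformation retract, places \emph{the same} $M$ inside all of them. There is no need to compare two minimal spaces or to study their self-maps. Apart from the choice of $M$, the only fact about finite sets that we use is that a surjective self-map is a permutation of finite order.

The ingredients are classical. Domination is borrowed from the theory of Wall's finiteness obstruction (see \cite{FR}). Raising a permutation to its order to obtain a retraction is a standard device in the theory of graph cores \cite{HN}, and is a special case of the idempotent powers used in \cite{Ivanov} and, for graphs, in \cite{Droz}. Our Lemma~\ref{lemma:main} is a homotopical version of the familiar fact that a smallest graph homomorphically equivalent to a finite graph $G$ is a retract of $G$. Our contribution is to see that domination is the relation that carries this argument over to $r$-homotopy.

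Section~\ref{sec:proof} contains the definitions and the whole proof, and relies on no outside results. Section~\ref{sec:complements} is not needed for the theorem. It records two by-products and an example.

\tableofcontents

\section{\texorpdfstring{$r$}{r}-minimal models of quasimetric spaces}\label{sec:proof}

\subsection{Quasimetric spaces and \texorpdfstring{$r$}{r}-homotopy}

We use the definitions of \cite{Ivanov}. A \emph{quasimetric space}, or simply a \emph{space}, is a set with a distance $d$ that takes values in $[0,+\infty]$, satisfies the triangle inequality and vanishes exactly on the diagonal. Symmetry is not required. Subsets carry the restricted distance. A map $\varphi$ is \emph{short} if $d(\varphi(x),\varphi(x'))\leq d(x,x')$ for all $x,x'$. An \emph{isometry} is a bijection that preserves distances.

From now on $r\geq 0$ is fixed. On the set of short maps $X\to Y$, the relation of \emph{$r$-homotopy} $\sim_r$ is the equivalence relation generated by the pairs $(\varphi,\psi)$ with $d(\varphi(x),\psi(x))\leq r$ for all $x\in X$. Composing with a short map on either side preserves this inequality. Hence
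\begin{equation}\label{eq:comp}
\varphi\sim_r\psi \quad\Longrightarrow\quad \beta\varphi\alpha\sim_r\beta\psi\alpha
\end{equation}
for all short maps $\alpha,\beta$ for which the composites are defined.

Spaces $X$ and $Y$ are \emph{$r$-homotopy equivalent}, written $X\simeq_r Y$, if there are short maps $\alpha:X\to Y$ and $\beta:Y\to X$ with $\beta\alpha\sim_r 1_X$ and $\alpha\beta\sim_r 1_Y$. By \eqref{eq:comp}, this is an equivalence relation. A subset $A\subseteq X$ with inclusion $\iota$ is an \emph{$r$-deformation retract} if some short map $\rho:X\to A$ satisfies $\rho\iota=1_A$ and $\iota\rho\sim_r 1_X$. In that case $A\simeq_r X$.

\subsection{\texorpdfstring{$r$}{r}-domination}

We say that $M$ \emph{$r$-dominates} $X$ if there are short maps
\begin{equation}\label{eq:dom}
X\xrightarrow{\ \alpha\ }M\xrightarrow{\ \beta\ }X, \hspace{1cm} \beta\alpha\sim_r 1_X.
\end{equation}
This relation is transitive: if also $\beta'\alpha'\sim_r 1_M$, then $(\beta\beta')(\alpha'\alpha)\sim_r\beta\alpha\sim_r 1_X$ by \eqref{eq:comp}. Since $r$-homotopy equivalent spaces $r$-dominate each other, they are $r$-dominated by the same spaces.

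\begin{lemma}\label{lemma:main}
Let $M$ have the fewest points among the finite spaces that $r$-dominate a space $X$. Then $M$ is isometric to an $r$-deformation retract of $X$.
\end{lemma}

\begin{proof}
Take $\alpha,\beta$ as in \eqref{eq:dom}. By \eqref{eq:comp}, $(\beta\alpha)^n\sim_r 1_X$ for all $n\geq 1$. The map $(\beta\alpha)^2$ factors as
\[
X\xrightarrow{\ \alpha\beta\alpha\ }\alpha\beta(M)\xrightarrow{\ \beta\ }X,
\]
so the subset $\alpha\beta(M)\subseteq M$ also $r$-dominates $X$. By the choice of $M$, this subset is all of $M$. Thus $\alpha\beta$ permutes the finite set $M$, and $(\alpha\beta)^n=1_M$ for some $n\geq 1$. The short map $\rho=(\alpha\beta)^{n-1}\alpha:X\to M$ satisfies
\[
\rho\beta=(\alpha\beta)^n=1_M, \hspace{1cm} \beta\rho=(\beta\alpha)^n\sim_r 1_X.
\]
Having a short left inverse, $\beta$ is an isometry onto $\beta(M)$. The map $\beta\rho$ fixes $\beta(M)$ pointwise and exhibits it as an $r$-deformation retract of $X$.
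\end{proof}

\subsection{Proof of the theorem}\label{subsec:proof}

The finite space $X$ $r$-dominates itself, so we can choose a finite space $M$ that $r$-dominates $X$ and has the fewest points. The same $M$ is a valid choice for any $Y\simeq_r X$, and Lemma~\ref{lemma:main} gives:
\begin{equation}\label{eq:all}
\text{every $Y\simeq_r X$ has an $r$-deformation retract isometric to $M$.}
\end{equation}
In particular $M\simeq_r X$. An $r$-deformation retract of $M$ $r$-dominates $M$, and hence $X$, so it cannot have fewer points than $M$. Therefore $M$ is an $r$-minimal model of $X$.

Taking $Y=X$ in \eqref{eq:all} proves (3). If $Y$ is any $r$-minimal model of $X$, the retract in \eqref{eq:all} must be $Y$ itself, so $Y$ is isometric to $M$. This proves (1). Finally, if $X\simeq_r X'$, then $M_r(X')$ is an $r$-minimal model of $X$, so it is isometric to $M_r(X)$ by (1). Conversely, if the two models are isometric, then $X\simeq_r M_r(X)\simeq_r M_r(X')\simeq_r X'$. This proves (2). \qed

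\section{Complements}\label{sec:complements}

\subsection{Finitely dominated spaces}

In contrast with the case of CW-complexes \cite{FR}, there is no finiteness obstruction for $r$-homotopy.

\begin{corollary}\label{cor:dominated}
The theorem holds for all spaces, finite or not, that are $r$-dominated by finite spaces. For such a space $X$,
\begin{equation}\label{eq:size}
|M_r(X)|=\min\{\,|\varphi(X)| : \varphi\sim_r 1_X\,\}.
\end{equation}
\end{corollary}

\begin{proof}
In Subsection~\ref{subsec:proof}, finiteness of $X$ served only to provide one finite space that $r$-dominates $X$. If $\varphi\sim_r 1_X$, then $\varphi(X)$ $r$-dominates $X$, and so $|\varphi(X)|\geq |M_r(X)|$. Equality holds for the map $\beta\rho$ in the proof of Lemma~\ref{lemma:main}.
\end{proof}

\subsection{Maps between \texorpdfstring{$r$}{r}-minimal spaces}

The statement from which uniqueness is deduced in \cite{Ivanov} now comes as a consequence.

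\begin{corollary}[{\cite[Prop.~2.4]{Ivanov}}]
Every $r$-homotopy equivalence $\alpha:M\to N$ of finite $r$-minimal spaces is an isometry.
\end{corollary}

\begin{proof}
Let $\beta$ be an $r$-homotopy inverse of $\alpha$. By \eqref{eq:size}, both $\beta\alpha$ and $\alpha\beta$ are surjective. So $\alpha$ is surjective, and $(\beta\alpha)^n=1_M$ for some $n\geq 1$. Thus $\alpha$ is a short surjection with a short left inverse.
\end{proof}

\subsection{Domination versus equivalence}

The proof of Lemma~\ref{lemma:main} passes to the image of a self-map. This step is the reason for working with domination: the image of a map $\varphi\sim_r 1_X$ always $r$-dominates $X$, but it may have a different $r$-homotopy type.

\begin{example}
Let $r=1$. Form an undirected graph $X$ from a pentagon $P=\mathbb{Z}/5$ and a disjoint path $v_0,\dots,v_4$ by joining $v_0$ to all vertices of $P$, and give $X$ the shortest path distance. Let $\psi$ send $P\cup\{v_0\}$ to $v_0$, and $v_i$ to $v_{i-1}$ for $i\geq 1$. It is short and moves points by at most $1$, and $\psi^4$ is constant. So $X$ is $1$-homotopy equivalent to a point, and every short map $\varphi:X\to X$ satisfies $\varphi\sim_1\psi^4\varphi=\psi^4\sim_1 1_X$.

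Now let $\varphi$ send all of $P$ to $0\in P$, and $v_i$ to $i\in P$. This map is short, and its image is $P$ with the usual distance of the pentagon. A short self-map of $P$ within distance $1$ of a rotation has the form $i\mapsto i+c+\varepsilon_i$ with $\varepsilon_i\in\{-1,0,1\}$. Shortness forces $\varepsilon_{i+1}\leq\varepsilon_i$ for all $i\in\mathbb{Z}/5$, so the map is again a rotation. Hence $1_P$ is not $1$-homotopic to a constant, and $\varphi(X)\not\simeq_1 X$.
\end{example}

\end{document}
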